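# The universal equations of Hodge field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shadrin proved that the graph sums attached to a cyclic Hodge dGBV algebra satisfy the topological recursion relations in genus at most 2, and found one further equation. Losev, Shadrin and Shneiberg then proved that these sums satisfy all tautological relations. We determine all universal equations of the theory for finite-dimensional algebras, in every genus and with arbitrary descendants. In every genus $g\ge2$ there are strictly more equations than the tautological relations. The proof of completeness constructs cyclic Hodge algebras with prescribed Feynman rules.

## 1. Introduction

### 1.1. The setting

A *cH-algebra* [LS, Sh1] is a unital supercommutative $\mathbb C$-algebra $H$ with an even functional $\int$ and odd operators $Q$ and $\Delta=G_-$, subject to the following axioms.

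1. The pairing $(a,b)=\int ab$ is nondegenerate. The operator $Q$ is a skew-adjoint derivation. The operator $\Delta$ is self-adjoint, has order at most 2, and kills $1$. Moreover $Q^2=\Delta^2=Q\Delta+\Delta Q=0$.
2. There is a decomposition $H=H_0\oplus H_4$, where $1\in H_0$, $QH_0=\Delta H_0=0$, and $H_4$ is a direct sum of four-dimensional *squares* $\langle v,Qv,\Delta v,Q\Delta v\rangle$. The operator $G_+$ that sends $Qv\mapsto v$ and $Q\Delta v\mapsto\Delta v$, and kills $v,\Delta v,H_0$, is self-adjoint.
3. The *1/12-axiom* holds: $\operatorname{str}(\Delta\circ a)=\frac1{12}\operatorname{str}(\Delta(a))$. Here elements of $H$ act by multiplication.

**Throughout, $H$ is finite-dimensional.** The Koszul sign rule is understood. We write $\Pi_0$ for the projection to $H_0$, and $[O]$ for the bivector corresponding to an operator $O$.

Define the handle element $h$ by $\int ha=\operatorname{str}(a)$, and put
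$$\omega_{g,k}(b_1,\dots,b_k)=\int h^gb_1\cdots b_k .$$
For a stable graph $\Gamma$ of genus $g$ with $n$ legs, let $[\Gamma]=\xi_{\Gamma*}1/|\operatorname{Aut}\Gamma|$ be the class of its stratum. For $a_i\in H_0$ set
$$\Omega_{g,n}(a_1,\dots,a_n)=\sum_\Gamma \operatorname{Cont}_\Gamma(a_1,\dots,a_n)\,[\Gamma]\in H^*(\overline{\mathcal M}_{g,n}).\tag{1}$$
The number $\operatorname{Cont}_\Gamma$ is the contraction of $\omega$ at the vertices, $[\Delta G_+]$ on the edges, and the $a_i$ on the legs. The correlators of Hodge field theory [LSS; Sh2, §4] are
$$\langle\tau_{d_1}(a_1)\cdots\tau_{d_n}(a_n)\rangle_g=\int_{\overline{\mathcal M}_{g,n}}\Omega_{g,n}(a_1,\dots,a_n)\prod_i\psi_i^{d_i}.$$
With at most one nonzero $d_i$, these are the correlators of [Sh1].

### 1.2. Previous results

Barannikov and Kontsevich [BK] proved the WDVV equation for this theory, and Losev and Shadrin [LS] proved Getzler's relation. Shadrin [Sh1] proved the string and dilaton equations and the topological recursion relations in genus at most 2, with descendants at one point.

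The strongest general theorem is due to Losev, Shadrin and Shneiberg [LSS]: the full descendant potential satisfies all equations coming from tautological relations. Shadrin [Sh2] explained this by the Givental group action, which makes the theory a cohomological field theory (CohFT). Homotopical extensions in genus 0 and 1 appear in [KMS, DSV].

Shadrin also found the extra equation [Sh1, (1)] for the primary genus 0 potential $F$:
$$\eta^{kl}F_{kli}\,\eta^{ij}\,F_{jmn}\eta^{mn}=\text{const},\tag{2}$$
where $\eta$ is the pairing on $H_0$. To my knowledge, the full set of universal equations has not been determined. One obstacle is a shortage of examples. The authors of [DSV] remark that they know no natural finite-dimensional one. In the only computed example mentioned in [Sh2, §1.4], the 1/12-axiom reads $0=0$.

### 1.3. New results

Suppose all vertices of a stable graph $\Gamma$ have genus at most 1. Let $m(\Gamma)$ be the number of vertices of genus 1. Let $\bar\Gamma$ be the graph obtained by identifying all of them to one distinguished vertex $*$, which is absent if $m(\Gamma)=0$. For graphs of type $(g,n)$ define
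$$C_{G,m}=\sum_{\bar\Gamma\cong G,\ m(\Gamma)=m}[\Gamma],\qquad U_{g,n}=\operatorname{span}\{C_{G,m}\}\subset H^*(\overline{\mathcal M}_{g,n}).$$
Isomorphisms preserve $*$ and the labels of the legs. For example, $U_{2,2}\cap H^2$ is spanned by $\delta_{\rm irr}$ and $\delta_{1,\emptyset}+\delta_{1,\{1\}}$, whereas $H^2(\overline{\mathcal M}_{2,2})$ has dimension 6.

The algebra $H$ is a product of local algebras, with units $1_\nu$ and residue maps $\varepsilon_\nu$. Call a factor a *point factor* if it is one-dimensional.

**Theorem A.** Let $2g-2+n>0$.

(a) For every cH-algebra and all $a_i\in H_0$,
$$\Omega_{g,n}(a_1,\dots,a_n)-\sum_{\text{point factors }\nu}\Big(\int1_\nu\Big)^{1-g}\prod_i\varepsilon_\nu(a_i)\ \in\ U_{g,n}.$$

(b) Conversely, $U_{g,n}$ is spanned by the values of $\Omega_{g,n}$ on even inputs, taken over local cH-algebras of dimension greater than 1.

(c) For $\alpha\in H^*(\overline{\mathcal M}_{g,n})$, the equation $\int\alpha\,\Omega_{g,n}=0$ holds in all cH-algebras **if and only if**
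$$\int\alpha=0\quad\text{and}\quad\int\alpha\,C_{G,m}=0\ \text{ for all }G,m .$$

(d) Consider the polynomial identities among the numbers $\int\alpha\,\Omega_{g,|S|}(a_i:i\in S)$, with $g$, $\alpha$ and $S\subset\{1,\dots,n\}$ varying, that hold for all $H$ and all even $a_i\in H_0$. They are generated by the linear equations in (c).

For tautological $\alpha$, the CohFT axioms express $\int\alpha\,\Omega_{g,n}$ through descendant correlators. The theorem of [LSS] gives the equations for which $\alpha=0$ in cohomology. Theorem A gives all the others and shows that the list is complete.

Part (b) follows from a realization theorem.

**Theorem B.** Let $X$ be a vector space with basis $x_1,\dots,x_s$. Let $J\subset\{1,\dots,s\}$, and let $K\ge2$ be coprime to $s+2$. Choose any $u\in X^*$ and any symmetric $k$-linear forms $\varphi_k$ on $X$ for $3\le k\le K$. Put
$$\chi=\frac{24}{K}\binom{K+s+1}{s+2}=\frac{24}{s+2}\binom{K+s+1}{s+1}.$$
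Then there are a local cH-algebra of superdimension $\chi$ and even vectors $a_i\in H_0$, for $i\notin J$, with the following property. Whenever $2g+n\le K$, the class $\Omega_{g,n}(a_{i_1},\dots,a_{i_n})$ equals the sum (1) computed with these rules:

- the legs carry $x_{i_1},\dots,x_{i_n}$, and each edge carries $\sum_{j\in J}x_j\otimes x_j$;
- a $k$-valent vertex carries $\varphi_k$ in genus 0, $\chi u^{\otimes k}$ in genus 1, and $0$ in higher genus.

If $u(x_j)\ne0$ for some $j\in J$, both sides of the 1/12-axiom are nonzero functionals in the algebra constructed below.

Theorem A has the following explicit consequences.

**Corollary C.**

1. In genus 0 and 1, every even class $\alpha$ satisfying Theorem A(c) is zero. So there are no equations beyond the tautological relations in these genera.
2. Let $h(t)$ be the handle element of the Frobenius algebra at the point $t$ of the formal Frobenius manifold $H_0$. For every $g\ge2$, with powers taken in that algebra,
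$$\eta(h(t)^g,1)=\sum_{\text{point factors }\nu}\Big(\int1_\nu\Big)^{1-g}.$$
For $g=2$ this is (2), with its constant identified.

Suppose now that $H$ has no point factors.

3. The correlators $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ vanish if $\sum d_i>2g-2+n$. This bound is sharp for $g,n\ge1$.
4. The Hodge bundle satisfies $\operatorname{ch}_k(\mathbb E)\,\Omega_{g,n}=0$ for all $k\ge2$. Hence the descendant partition function $Z=\exp\sum\hbar^{g-1}F_g$ satisfies, for every $k\ge2$,
$$\Big(\frac{\partial}{\partial T_{2k,1}}-\sum_{d,i}T_{d,i}\frac{\partial}{\partial T_{d+2k-1,i}}+\frac\hbar2\sum_{a+b=2k-2}(-1)^a\eta^{ij}\frac{\partial^2}{\partial T_{a,i}\partial T_{b,j}}\Big)Z=0 .$$
Here the index 1 corresponds to the unit.
5. For every $g\ge5$ there is a tautological boundary class $\beta_g$ on $\overline{\mathcal M}_{g,1}$, independent of $H$, such that
$$\pi^*(\psi_1^{g-1}-\beta_g)\cdot\Omega_{g,n}=0\qquad(n\ge1).$$
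Here $\pi$ forgets all markings but the first.

In cohomology, topological recursion relations for $\psi_1$ exist in degree $g$ [CJWZ], and none exists in degree $g-1$. Thus item 5 has lower order than any such recursion coming from the moduli space.

## 2. Changing the propagator

The chosen Hodge decomposition need not respect the local factors of $H$. This section shows that it can be changed. Lemmas 2 and 3 follow the arguments of [Sh2, DSV]. We give proofs because we need them for cohomology classes.

**Lemma 1.** The operators $Q$ and $\Delta$ preserve each local factor and vanish on point factors. On any other factor, with residue map $\varepsilon$ and superdimension $\chi$, we have
$$\omega_{1,k}=\chi\varepsilon^{\otimes k},\qquad \omega_{g,k}=0\quad(g\ge2).$$

*Proof.* For an idempotent $e$ we have $\operatorname{ad}_e^3=\operatorname{ad}_e$. Also $\operatorname{ad}_e^3$ kills operators of order at most 2. So $Q$ and $\Delta$ commute with $e$. Being odd, they vanish on point factors.

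In a local factor with maximal ideal $\mathfrak m\ne0$, we have $\operatorname{str}(a)=\chi\varepsilon(a)$. Hence $h\mathfrak m=0$. So $h$ is not invertible, which gives $h\in\mathfrak m$ and $h^2=0$. ∎

In the next two lemmas we suppress signs in the usual way. We extend scalars to a Grassmann algebra, take all inputs even, and multiply $Q$ and $\Delta$ by the same odd scalar.

**Lemma 2.** For all $b_i\in H$,
$$\sum_i\psi_i\,\omega_{g,n}(b_1,\dots,\Delta b_i,\dots,b_n)=\sum_{\Gamma\text{ with one edge}}\operatorname{Cont}^\Delta_\Gamma(b_1,\dots,b_n)\,[\Gamma],$$
where the superscript means that the edge carries $[\Delta]$.

*Proof.* By Lemma 1 we may work in one local factor that is not a point factor. Write $b_S=\prod_{i\in S}b_i$.

For $g=0$, put $\beta(S)=\int\Delta(b_S)b_{S^c}$. Since $\Delta$ has order at most 2, $\beta$ is a polynomial of degree at most 2 in the signs $s_i=\pm1$ recording whether $i\in S$. It is invariant under $S\mapsto S^c$ and vanishes at $\emptyset$. Therefore
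$$\beta=\sum_{i<j}c_{ij}(1-s_is_j)/2 .$$
The claim follows because $\psi_i+\psi_j$ is the sum of the boundary divisors separating $i$ from $j$.

For $g=1$, the operator $[[\Delta,a],b]$ is multiplication by $\Delta(ab)-\Delta(a)b-a\Delta(b)$. Its product with any $c\in H$ has supertrace zero, since $b$ commutes with $c$. Hence $\gamma(S)=\operatorname{str}(\Delta(b_S)b_{S^c})$ is additive in $S$. By the 1/12-axiom, the right side of the lemma is
$$\tfrac1{12}\gamma(\{1,\dots,n\})\,\delta_{\rm irr}+\sum_S\gamma(S)\,\delta_{0,S}.$$
Now use $\psi_i=\frac1{12}\delta_{\rm irr}+\sum_{S\ni i}\delta_{0,S}$.

For $g\ge2$, every term contains either a vertex of genus at least 2 or the factor $(\varepsilon\otimes\varepsilon)[\Delta]$. The latter vanishes because $\Delta$ is odd. ∎

Call an even self-adjoint operator $P$ a *propagator* if $\operatorname{im}P\subset\operatorname{im}\Delta$ and $PQ-QP=\Delta$. The operator $\Delta G_+$ is a propagator. Let $W^P_{g,n}$ be the sum (1) with $[P]$ on the edges and arbitrary inputs from $H$.

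**Lemma 3.** For every propagator,
$$\sum_iW^P_{g,n}(\dots,Qb_i,\dots)=\sum_i\psi_i\,W^P_{g,n}(\dots,\Delta b_i,\dots).$$

*Proof.* The vertex tensors are $Q$-invariant, and $Q[P]=-[\Delta]$. So the left side is the sum over graphs with one distinguished edge carrying $[\Delta]$. Contract that edge and apply Lemma 2 at the resulting vertex. We obtain the sum over graphs with $\psi\Delta$ inserted at one half-edge or leg. Since $\Delta P=0$, only the legs contribute. ∎

This also recovers the CohFT property. For $P=\Delta G_+$, the Givental action of $R(z)=1+zP$ on $\omega$ is $W^P\circ\bigotimes_i(1-\psi_iP)$. It is a CohFT with unit on $H$ [PPZ, §2]. It is $Q$-closed by Lemma 3 and the identity
$$(1-\psi P)Q=(Q-\psi\Delta)(1-\psi P).$$
As $[\mathrm{Id}]-[\Pi_0]$ is $Q$-exact, its restriction $\Omega$ to $H_0$ is a CohFT with unit.

**Lemma 4.** If $P$ is any propagator and all $b_i$ lie in $\ker Q\cap\ker\Delta$, then
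$$W^P_{g,n}(b_1,\dots,b_n)=\Omega_{g,n}(\Pi_0b_1,\dots,\Pi_0b_n).$$

*Proof.* By Lemma 3, $W^P$ vanishes on $Q\big((\ker\Delta)^{\otimes n}\big)$. Since $b_i-\Pi_0b_i\in\operatorname{im}Q\Delta$, we may assume $b_i\in H_0$.

The bivector $[P-\Delta G_+]$ lies in $\operatorname{Sym}^2(\operatorname{im}\Delta)$ and is $Q$-closed. The complex $(\operatorname{im}\Delta,Q)$ is acyclic, so this bivector equals $Q\beta$ for some $\beta\in\operatorname{Sym}^2(\operatorname{im}\Delta)$.

Join $\Delta G_+$ to $P$ by a segment of propagators $P_t$. The derivative of $W^{P_t}$ is a sum over one-edge graphs, with $W^{P_t}$ at the vertices and $Q\beta$ on the edge. Each term vanishes by the first sentence of the proof. ∎

**Proof of Theorem A(a).** By Lemma 1, $P=\sum_\nu1_\nu\,\Delta G_+\,1_\nu$ is a propagator. By Lemma 4 we may use it to compute $\Omega$. Stable graphs are connected, so $W^P$ is a sum over the local factors. Point factors give the constant in the statement.

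In any other factor, only vertices of genus 0 and 1 contribute. A genus 1 vertex applies $\varepsilon$ separately to each of its half-edges and legs, and multiplies by $\chi$. Hence $\operatorname{Cont}_\Gamma$ depends only on $\bar\Gamma$ and $m(\Gamma)$. The contribution of this factor therefore lies in $U_{g,n}$. ∎

## 3. Proof of Theorem B

We first build a differential BV algebra $A$, without an integral, whose Hodge property fails only on one three-dimensional subspace for each $j\in J$. We then pass to $A\oplus A^*$ and deform the differential to repair these failures. The repair creates the required edges. Finally, a change of integral creates the required genus 0 vertices.

Write $u_i=u(x_i)$.

### Step 1. The algebra $A$

Take even symbols $x_i$ for $1\le i\le s$. For $j\in J$, take odd symbols $e_j$ and even symbols $y_j$. Let $L$ be the Lie superalgebra generated by the parity shifts of these symbols, subject only to the vanishing of all brackets between $x$'s.

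Let $S=\operatorname{Sym}(\Pi L)$ be its Chevalley–Eilenberg chain complex. The boundary $d$ is an odd operator of order at most 2, with $d^2=0$ and $d1=0$.

Give $S$ the bidegree $(r,l)$, where $r$ counts the letters $x$ and $l$ counts the letters $e,y$. The *weight* is $r+l$. Each weight space is finite-dimensional.

The algebra $L$ is the free product of an abelian Lie superalgebra and a free one. Reduced homology takes free products to direct sums, so
$$H(S,d)=\operatorname{Sym}X\oplus\langle e_j,y_j\rangle.\tag{3}$$

Define odd derivations of $L$, and hence of $S$, by
$$q:e_j\mapsto y_j,\qquad \sigma:e_j\mapsto x_j,\qquad \rho:y_j\mapsto e_j,$$
each killing the other generators. They anticommute with $d$. Checking on generators gives
$$q^2=\sigma^2=\rho^2=[q,\sigma]=0,\qquad [q,\rho]=l .$$

Let $\partial$ be the odd derivation of the commutative algebra $S$ that sends $e_j$ to $u_j$ and kills $x_i$, $y_j$ and all Lie brackets. It has square zero and anticommutes with $q$ and $\sigma$. It also anticommutes with $d$, because $[\partial,d]$ has order at most 2 and vanishes on $\operatorname{Sym}^{\le2}(\Pi L)$.

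Adjoin a finite-dimensional superspace $T$ of free supercommuting variables of bidegree $(K,0)$, and extend all these operators linearly over them. Let $\mathsf w$ be the weight derivation, and set
$$\delta=d+\sigma+(1-\mathsf w/K)\,\partial .$$
This operator has order at most 2 and kills $1$. The operators $d,\sigma,q$ preserve weight, and $\partial$ lowers it by one. Hence $\delta^2=[q,\delta]=0$.

The ideal of elements of weight greater than $K$ is $\delta$-stable, because $(1-\mathsf w/K)\partial$ vanishes in weight $K+1$. Let
$$A=S_{\le K}\oplus T$$
be the quotient. It is a finite-dimensional local algebra, with residue map $\varepsilon$.

The two expressions for $\chi$ and the coprimality assumption show that $\chi/24$ is an integer. Choose $T$ so that $\operatorname{sdim}A=\chi/2$.

Put
$$\bar x_i=x_i+u_i,\qquad B=\operatorname{Sym}^{\le K}X,\qquad A^\circ=B\oplus T\oplus\langle e_j,y_j\rangle .$$
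Then $B$ is a subalgebra of $A$, with basis the monomials of degree at most $K$ in the $\bar x_i$. The subspace $A^\circ$ is stable under $q$ and $\delta$. Both operators kill $B$, $T$ and the $y_j$, while
$$qe_j=y_j,\qquad\delta e_j=\bar x_j .$$

**Lemma 5.** There are elements $t_\alpha$ such that
$$A=A^\circ\oplus\bigoplus_\alpha\langle t_\alpha,qt_\alpha,\delta t_\alpha,q\delta t_\alpha\rangle,\tag{4}$$
with each displayed square four-dimensional, and such that the following holds. Let $p$ send $qt_\alpha$ to $\pm\delta t_\alpha$, with any choice of signs, and kill $A^\circ$ and the other displayed vectors. Then
$$\operatorname{str}_A(p\,b_1\,p\,b_2\cdots p\,b_k)=0\qquad(k\ge1,\ b_i\in B).\tag{5}$$

*Proof.* Let $A^+$ be the sum of the components of $A$ with $l\ge1$ and weight at least 2. Then $A=A^\circ\oplus A^+$, and $A^+$ is $d$-acyclic by (3).

Since $[q,\rho]=l$, we have $A^+=\rho A^+\oplus q\rho A^+$ as $d$-complexes, and $q$ is injective on $\rho A^+$. Choose bihomogeneous $t_\alpha$, of definite parity, such that the $t_\alpha$ and $dt_\alpha$ form a basis of $\rho A^+$. Then the vectors $t_\alpha,qt_\alpha,dt_\alpha,qdt_\alpha$ form a basis of $A^+$.

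Let $\Theta$ fix $A^\circ$, $t_\alpha$ and $qt_\alpha$, and send $dt_\alpha\mapsto\delta t_\alpha$ and $qdt_\alpha\mapsto q\delta t_\alpha$. The operator $\delta-d$ lowers $l$ and does not lower $r$. So $\Theta$ is unipotent and preserves the decreasing filtration by $r$. This proves (4).

The operator $\Theta^{-1}p\,\Theta$ preserves bidegree, so $p$ preserves that filtration. On the associated graded space, $b\in B$ acts by the scalar $\varepsilon(b)$. Thus the supertrace in (5) equals $\prod_i\varepsilon(b_i)\cdot\operatorname{str}(p^k)$. This is zero because $p^2=0$. ∎

**Lemma 6.** For all $a\in A$, we have $\operatorname{str}_A(\delta\circ a)=\frac{\chi}{24}\,\varepsilon(\delta a)$.

*Proof.* Both sides vanish if $a$ is even or has weight at least 2. It remains to treat $a=e_j$.

For $w<K$, let $\theta_w$ be the supertrace of $\partial\circ e_j$ on the weight space $A_w$, and put $\theta_{-1}=0$. The operator $q$ is acyclic where $l\ge1$, so $\operatorname{sdim}A_w=\dim\operatorname{Sym}^wX$. Taking the supertrace of $\partial\circ e_j+e_j\circ\partial=u_j$ gives
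$$\theta_w-\theta_{w-1}=u_j\dim\operatorname{Sym}^wX .$$
Hence $\theta_w=u_j\binom{w+s}{s}$. Only the last summand of $\delta$ contributes to the supertrace, so
$$\operatorname{str}_A(\delta\circ e_j)=\frac{u_j}K\sum_{w=0}^{K-1}(K-w)\binom{w+s}s=\frac{u_j}{K}\binom{K+s+1}{s+2}=\frac{\chi u_j}{24}.$$
Finally, $\varepsilon(\delta e_j)=u_j$. ∎

### Step 2. The integral and the differential

Let $H=A\oplus A^*$ be the square-zero extension of $A$ by its dual module. Set $\int(a+\lambda)=\lambda(1)$. This is a local Frobenius algebra of superdimension $\chi$, and $\varepsilon(A^*)=0$.

Extend $q$ to a skew-adjoint operator $Q_0$ and $\delta$ to a self-adjoint operator $\Delta$, both preserving $A^*$. They anticommute and have square zero.

The operator $\Delta$ has order at most 2. Indeed, by self-adjointness the seven-term relation is equivalent to the vanishing of a supersymmetric four-linear form. With Koszul signs suppressed, this form is
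$$\sum_{i=1}^4\int\Delta(b_i)\prod_{j\ne i}b_j-\sum_{i=2}^4\int\Delta(b_1b_i)\prod_{j\ne1,i}b_j .$$
It vanishes unless exactly one argument lies in $A^*$. In that case it vanishes by the seven-term relation in $A$. The same argument with three inputs shows that $Q_0$ is a derivation.

For $a\in A$, transposition gives $\operatorname{str}_H(\Delta\circ a)=2\operatorname{str}_A(\delta\circ a)$. So Lemma 6 is the 1/12-axiom for $a\in A$. For $a\in A^*$, both sides of the axiom vanish.

Define even functionals $f,\phi\in A^*$ as follows. Both vanish on $T$, on the $e_j,y_j$, and on the squares in (4). On the monomial basis of $B$, set
$$f(\bar x_j^2)=1\quad(j\in J),\qquad \phi(\bar x_{i_1}\cdots\bar x_{i_k})=\frac{\varphi_k(x_{i_1},\dots,x_{i_k})}{2-k}\quad(3\le k\le K),$$
and let all other values be zero. Both functionals kill $\operatorname{im}q+\operatorname{im}\delta$, so they are killed by $Q_0$ and $\Delta$.

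Deform the differential, as in [BK], by putting
$$Q=Q_0+[f,\Delta].$$
The commutator $[f,\Delta]$ has order at most 1, kills $1$, and is skew-adjoint. It anticommutes with $Q_0$ and $\Delta$. It maps $H$ to $A^*$ and kills $A^*$, so its square is zero. Thus $(H,Q,\Delta,\int)$ satisfies axioms 1 and 3.

### Step 3. The Hodge decomposition

Let $N\subset A^*$ be the annihilator of $A^\circ$. By (4), it is a direct sum of squares. Let $t^\alpha\in N$ be the coordinate functional of $q\delta t_\alpha$. Then $\Delta t^\alpha$ is, up to sign, the coordinate functional of $qt_\alpha$. Put
$$E=\langle e_j,t_\alpha,t^\alpha\rangle,\qquad I=E\oplus\Delta E .$$
The functionals $t^\alpha$ and $\Delta t^\alpha$ kill all of $e_j,\bar x_j,t_\beta,\delta t_\beta$. Hence $I$ is isotropic.

Consider the form $M(v,v')=(\Delta v,Qv')$ on $E$. For $v,v'\in A$ it equals $f(\delta v\,\delta v')$. In the blocks $(e_j),(t_\alpha),(t^\alpha)$ we therefore have
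$$M=\begin{pmatrix}1&*&0\\ *&*&\pm1\\0&\pm1&0\end{pmatrix},\qquad M^{-1}=\begin{pmatrix}1&0&*\\0&0&\pm1\\ *&\pm1&*\end{pmatrix}.\tag{6}$$
Here $\pm1$ denotes a diagonal matrix of signs.

The form $(v,Qv')$ on $I$ vanishes on $\Delta E\times\Delta E$ and pairs $E$ perfectly with $\Delta E$. So it is nondegenerate. Consequently $H_4=I\oplus QI$ is a nondegenerate subspace, and it is the sum of the squares generated by a basis of $E$. Let $H_0=H_4^\perp$, which is stable under $Q$ and $\Delta$.

By (4),
$$\operatorname{rank}\Delta=2\operatorname{rank}\delta=2\dim E=\operatorname{rank}\Delta|_{H_4}.$$
So $\Delta H_0=0$, and $H_0$ is identified with the $\Delta$-cohomology of $H$.

The operator $q$ kills $A^\circ\cap\ker\delta$, so it acts as zero on the $\delta$-cohomology of $A$. By duality, $Q_0$ acts as zero on the $\Delta$-cohomology of $H$. The same holds for the null-homotopic operator $[f,\Delta]$. Hence $QH_0=0$.

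The associated operator $G_+$ is self-adjoint because $I$ is isotropic and $H_0\perp H_4$. The elements $1$ and $\phi$ are killed by $Q$ and $\Delta$ and are orthogonal to $E$, so they lie in $H_0$. Thus $H$ is a cH-algebra.

The propagator $P=\Delta G_+$ has image $\Delta E$ and satisfies $PQv=\Delta v$ for $v\in E$. So the coefficient matrix of $[P]$ is $M^{-1}$, and (6) gives
$$[P]=\sum_{j\in J}\bar x_j\otimes\bar x_j+\sum_\alpha\big(\pm\delta t_\alpha\otimes\Delta t^\alpha\pm\Delta t^\alpha\otimes\delta t_\alpha\big)+\zeta,\tag{7}$$
where $\zeta\in B\otimes N+N\otimes B+N\otimes N$.

For $i\notin J$, the element $Q\bar x_i$ is the functional $a\mapsto-f(\bar x_i\,\delta a)$. It lies in $N$, since $f(\bar x_i\bar x_j)=0$ for $j\in J$. It is killed by $Q$ and $\Delta$, so it equals $Q\Delta n_i$ for some odd $n_i\in N$. Hence
$$b_i=\bar x_i-\Delta n_i\in\ker Q\cap\ker\Delta .\tag{8}$$

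### Step 4. Changing the integral

Let $c=1+\phi\in H_0$. Keep the product and $Q$. In analogy with a change of volume form, put
$$\int{}'a=\int c^2a,\qquad \Delta'=c^{-1}\Delta c,\qquad G_+'=c^{-1}G_+c,\qquad H_0'=c^{-1}H_0 .$$
Multiplication by $c$ is an isometry from the new pairing to the old one, and it intertwines the operators. The operator $\Delta'$ has order at most 2 and kills $1$, and $1\in H_0'$.

The 1/12-axiom persists. Indeed, $\operatorname{str}(\Delta'\circ a)=\operatorname{str}(\Delta\circ a)$, and $\Delta'-\Delta$ takes values in $A^*\subset\ker\varepsilon$.

This new cH-algebra is the algebra of Theorem B. Let $a_i$ be the projection of $c^{-1}b_i$ to $H_0'$.

### Step 5. Evaluating the graphs

Apply Lemma 4 and transport all tensors by the isometry $c$. We may then compute $\Omega$ with (8) on the legs and (7) on the edges. Vertices of genus 1 carry $\chi\varepsilon^{\otimes k}$, and vertices of higher genus carry zero. Vertices of genus 0 carry
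$$(v_1,\dots,v_k)\longmapsto\int c^{2-k}v_1\cdots v_k=\int\big(1+(2-k)\phi\big)v_1\cdots v_k .\tag{9}$$

Expand (7) and (8). Each half-edge or leg is then labelled by an element of $B$, by some $\delta t_\alpha$, or by an element of $N$. We claim that the terms containing an $N$-label sum to zero.

Consider a nonzero term. A vertex with an $N$-label has genus 0, because $\varepsilon(N)=0$. It has exactly one $N$-label, because $N^2=0$. It also has at least one $\delta t$-label, because $\phi N=0$ and the functionals in $N$ kill the subalgebra $B$. So there are at least as many $\delta t$-labels as $N$-labels.

On the other hand, by (7) every $\delta t$-label is opposite an $N$-label on its edge. The two numbers are therefore equal. It follows that the labels outside $B$ lie on vertex-disjoint oriented cycles, whose edges come from the middle sum in (7). All other labels at the vertices of these cycles lie in $B$. Summing over the indices $\alpha$ along one cycle gives a supertrace of the form (5), which vanishes. This proves the claim.

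In the remaining terms, every leg carries $\bar x_i$ and every edge carries $\sum_j\bar x_j\otimes\bar x_j$. Each vertex has valence $k\le2g+n\le K$. Since $\int$ vanishes on $A$, formula (9) gives $\varphi_k$ at a genus 0 vertex. Since $\varepsilon(\bar x_i)=u_i$, a genus 1 vertex gives $\chi u^{\otimes k}$. This proves Theorem B. ∎

## 4. Completion of the proof of Theorem A

**(b)** Let $V$ be the span of the values in question. Part (a) gives $V\subset U_{g,n}$.

Fix a graph $G$ of the form $\bar\Gamma$. Let $X$ have as basis the half-edges and legs of $G$. Define the following tensors on basis vectors.

- Put $\varphi_k(h_1,\dots,h_k)=1$ if $h_1,\dots,h_k$ list exactly the half-edges and legs at one vertex other than $*$. Put $\varphi_k=0$ otherwise.
- Put $u(h)=1$ if $h$ is attached to $*$, and $u(h)=0$ otherwise.

For nonzero numbers $z_e$ indexed by the edges $e=\{h,h'\}$ of $G$, consider the bivector
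$$\sum_e z_e(h\otimes h'+h'\otimes h).$$
It is nondegenerate on the span of the half-edges that are not legs. So it equals $\sum_{j\in J}x_j\otimes x_j$ for a suitable basis of that span. Complete this basis by the $n$ legs.

Apply Theorem B with these $n$ legs as inputs, for any $K\ge2g+n$ coprime to $\dim X+2$. The resulting graph sum is a polynomial in the $z_e$ and $\chi$ whose coefficients do not depend on $K$. Its value lies in $V$ for all nonzero $z_e$ and for infinitely many values of $\chi$. Hence all its coefficients lie in $V$.

Consider the coefficient of $\prod_ez_e$ in the contraction along a graph $\Gamma$. A contributing labelling uses every edge of $G$ exactly once, so it is a bijection on half-edges and legs. It takes each genus 0 vertex onto a vertex other than $*$, and takes everything at the genus 1 vertices to $*$. Such labellings are exactly the isomorphisms $\bar\Gamma\to G$.

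The coefficient of $\chi^m\prod_ez_e$ is therefore $|\operatorname{Aut}G|\,C_{G,m}$. Hence $C_{G,m}\in V$.

**(c)** The algebra $H=\mathbb C$ gives the class $1$. With (a) and (b), the span of all values of $\Omega_{g,n}$ is $\mathbb C\cdot1+U_{g,n}$. This is equivalent to (c).

**(d)** Fix a bound on the genus. Let $\Sigma$ be the set of all tuples
$$\big(\Omega_{g,|S|}(a_i:i\in S)\big)_{g,S}\ \in\ \bigoplus_{g,S}\big(\mathbb C\cdot1+U_{g,|S|}\big).$$
It is closed under addition, by taking products of algebras.

Rescaling $\int$ by $\lambda$ and $a_i$ by $\mu_i$ preserves $\Sigma$. It acts on the summands by the distinct characters $\lambda^{1-g}\prod_{i\in S}\mu_i$. Together with (b), this shows that $\Sigma$ spans the whole direct sum.

A spanning set closed under addition contains all positive integer combinations of a basis, so it is Zariski dense. Thus a polynomial vanishes on $\Sigma$ exactly when it vanishes on this linear subspace. The ideal of that subspace is generated by the linear equations in (c). ∎

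## 5. Proof of Corollary C

**1.** If $m\le1$, then $C_{G,m}$ is the class of a single stratum. So for $g\le1$ the space $U_{g,n}$ contains all strata classes. These span the even cohomology, by Keel [Ke] in genus 0 and Petersen [Pe] in genus 1. Now apply Poincaré duality.

**2.** Represent the point class of $\overline{\mathcal M}_g$ by a maximally degenerate curve. The gluing axiom gives
$$\eta(h(t)^g,1)=\sum_n\frac1{n!}\int_{\overline{\mathcal M}_{g,n}}\pi^*[\mathrm{pt}]\ \Omega_{g,n}(t,\dots,t),$$
where $\pi$ forgets all markings.

Now represent the same class by a smooth curve. Its preimage misses every stratum whose vertices have genus at most 1, so $\pi^*[\mathrm{pt}]$ annihilates $U_{g,n}$. By Theorem A(a) only the point factors contribute, and they do so only for $n=0$.

In particular, for every $g\ge2$ and $n\ge1$, the nonzero class $\pi^*[\mathrm{pt}]$ satisfies Theorem A(c).

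**3.** A graph occurring in $C_{G,m}$ has $g-1+v_0$ edges, where $v_0$ is its number of genus 0 vertices. So its stratum has dimension at most $2g-2+n$.

For sharpness, take the graph with one genus 1 vertex and $g-1$ loops. Every monomial of degree $2g-2+n$ in $\psi_1,\dots,\psi_n$ has positive integral over this stratum. Apply Theorem A(b).

**4.** On a stratum whose vertices have genus at most 1, the bundle $\mathbb E$ is an extension of a trivial bundle by a sum of genus 1 Hodge line bundles. Their first Chern classes have square zero. So $\operatorname{ch}_k(\mathbb E)$ annihilates $U_{g,n}$ for $k\ge2$.

Mumford's formula [Mu] is
$$\frac{(2k)!}{B_{2k}}\operatorname{ch}_{2k-1}(\mathbb E)=\kappa_{2k-1}-\sum_i\psi_i^{2k-1}+\frac12\sum_\xi\xi_*\sum_{a+b=2k-2}(-1)^a\psi'^a\psi''^b,$$
where $\xi$ runs over the one-node gluing maps with ordered branches. Integrate it against $\Omega_{g,n}\prod_i\psi_i^{d_i}$ and use the unit and gluing axioms, as in [FP]. The three terms give the three terms of the differential equation.

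**5.** By [CJWZ, Theorem 1], every $\psi$-monomial of degree $g$ on $\overline{\mathcal M}_{g,n}$ is a combination of boundary strata decorated only by $\psi$-classes. Apply this to $\psi_1^{g-4}\psi_2^4$ on $\overline{\mathcal M}_{g,2}$, and push forward by forgetting the second point.

The terms on the divisor $\delta_{0,\{1,2\}}$ give a multiple of $\psi_1^{g-1}$. All other terms remain on the boundary. So, modulo tautological boundary classes,
$$\psi_1^{g-4}\kappa_3\equiv c_g\,\psi_1^{g-1}$$
for some number $c_g$.

The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\overline{\mathcal M}_{g,1}$, and $\int\psi_1^{g-1}\lambda_g\lambda_{g-1}\ne0$. In particular, $\psi_1^{g-1}$ is not a boundary class in cohomology. The $\lambda_g\lambda_{g-1}$ formula [GP, BS] states that, for $a,b\ge1$ with $a+b=g$,
$$\int_{\overline{\mathcal M}_{g,2}}\psi_1^a\psi_2^b\lambda_g\lambda_{g-1}=\frac{(2g-1)!!}{(2a-1)!!\,(2b-1)!!}\int_{\overline{\mathcal M}_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}.$$
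Hence
$$c_g=\frac{(2g-1)(2g-3)(2g-5)(2g-7)}{105}>1\qquad(g\ge5).$$

Mumford's formula with $k=2$ now gives a tautological boundary class $\beta_g$ such that
$$(c_g-1)(\psi_1^{g-1}-\beta_g)=-720\,\psi_1^{g-4}\operatorname{ch}_3(\mathbb E).$$
The Hodge bundle is compatible with forgetful pullback, so item 4 completes the proof. ∎

## References

[BK] S. Barannikov, M. Kontsevich, *Frobenius manifolds and formality of Lie algebras of polyvector fields*, Internat. Math. Res. Notices (1998), 201–215.

[BS] A. Buryak, S. Shadrin, *A new proof of Faber's intersection number conjecture*, Adv. Math. 228 (2011).

[CJWZ] E. Clader, F. Janda, X. Wang, D. Zakharov, *Topological recursion relations from Pixton's formula*, arXiv:1704.02011.

[DSV] V. Dotsenko, S. Shadrin, B. Vallette, *Givental group action on topological field theories and homotopy Batalin–Vilkovisky algebras*, arXiv:1112.1432.

[FP] C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000).

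[GP] E. Getzler, R. Pandharipande, *Virasoro constraints and the Chern classes of the Hodge bundle*, Nuclear Phys. B 530 (1998).

[Ke] S. Keel, *Intersection theory of moduli space of stable $n$-pointed curves of genus zero*, Trans. Amer. Math. Soc. 330 (1992).

[KMS] A. Khoroshkin, N. Markarian, S. Shadrin, *Hypercommutative operad as a homotopy quotient of BV*, Comm. Math. Phys. 322 (2013), 697–729.

[LS] A. Losev, S. Shadrin, *From Zwiebach invariants to Getzler relation*, arXiv:math/0506039.

[LSS] A. Losev, S. Shadrin, I. Shneiberg, *Tautological relations in Hodge field theory*, arXiv:0704.1001.

[Mu] D. Mumford, *Towards an enumerative geometry of the moduli space of curves*, in Arithmetic and Geometry II, Birkhäuser, 1983.

[Pe] D. Petersen, *The structure of the tautological ring in genus one*, Duke Math. J. 163 (2014).

[PPZ] R. Pandharipande, A. Pixton, D. Zvonkine, *Relations on $\overline{\mathcal M}_{g,n}$ via 3-spin structures*, arXiv:1303.1043.

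[Sh1] S. Shadrin, *A definition of descendants at one point in graph calculus*, Adv. Theor. Math. Phys. 11 (2007), 351–370; arXiv:math/0507106.

[Sh2] S. Shadrin, *BCOV theory via Givental group action on cohomological field theories*, arXiv:0810.0725.
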